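\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\scal}{scal}

\title[The satellite formula by Conley continuation]{The real Seiberg--Witten satellite formula\\ by Conley continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the satellite formula of Miyazawa, Park and Taniguchi for real Seiberg--Witten Floer homotopy types. The two sides of the formula are Conley indices of two flows, and we deform one flow into the other by rotating three long necks. The proof needs neither cobordism maps nor a gluing theorem. We also recover the application to satellites of the $(2,1)$-cable of the figure-eight knot.
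\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a knot $P\subset S^1\times D^2$. Tying the solid torus into a knot $K\subset S^3$ with the zero framing produces the satellite $P(K)$, and the operation $K\mapsto P(K)$ descends to the smooth concordance group $\mathcal C$. Call $P$ \emph{odd} if its winding number is odd. Write $U$ for the unknot and $E_{2,1}$ for the $(2,1)$-cable of the figure-eight knot. Miyazawa, Park and Taniguchi used real Seiberg--Witten theory to prove the following.

\begin{thm}[{\cite[Theorems 1.1 and 1.2, Section 6.2]{MPT}}]\label{thm:top}
Let $P$ be odd and let $m,n\geq1$. Then every normally immersed disk in $B^4$ bounded by $n\bigl(P(mE_{2,1})\mathbin\#-P(U)\bigr)$ has a positive double point. The same holds for $nP(mE_{2,1})$ if $P(U)$ is slice. Moreover, $P(mE_{2,1})\mathbin\#-P(U)$ has infinite order in $\mathcal C$ for every integer $m\neq0$.
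\end{thm}

That $E_{2,1}$ itself has infinite order was first shown in \cite{DKMPS}. The passage to satellites rests on a formula for the real Floer homotopy type $SWF_R$ of Konno, Miyazawa and Taniguchi \cite{KMT24,KMT25}. This formula is the main theorem of \cite{MPT}, and our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.4]{MPT}}]\label{thm:main}
For every knot $K\subset S^3$ and every odd pattern $P$, there is a $\Z_4$-equivariant stable homotopy equivalence
\[
SWF_R(P(K))\simeq SWF_R(K)\wedge SWF_R(P(U)).
\]
\end{thm}

The only earlier proof we know is the one in \cite{MPT}. It reduces the formula to excision along tori and then follows Kronheimer and Mrowka's proof \cite{KM10} of Floer's excision theorem. Thus it constructs the relative Bauer--Furuta maps of two cobordisms and shows that they are mutually inverse. This takes Miyazawa's gluing theorem \cite{Mi23}, an extension of it to disconnected $3$-manifolds, and the theorem that a product cobordism induces the identity. For the last of these, \cite{MPT} appeals to an equivariant version of a proof that was then still to appear.

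We keep the reduction to excision, but use none of these tools. We stretch the tori into necks, switch off the quadratic terms of the equations in the middle of the necks, and rotate the necks into one another. The maximum principle shows that one isolating neighborhood serves throughout, so the Conley index changes only by a spectral flow. The correction term in the definition of $SWF_R$ cancels this shift. The argument does not identify the resulting equivalence with the cobordism map of \cite{MPT}.

The deformation, including the use of a cyclic permutation of three necks, comes from Bauer's connected sum theorem for closed $4$-manifolds \cite{Ba04}. Wu \cite{Wu26} has adapted that theorem to $\mathrm{Pin}^-(2)$-monopoles. What we add is that the deformation can be applied directly to the Floer flow, with torus necks. The reason is that $\R^2\times T^2$ has quadratic volume growth and, in the real theory, carries no nonzero parallel fields.

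Section~\ref{sec:prelim} recalls the definition of $SWF_R$, and Section~\ref{sec:exc} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} deduces Theorem~\ref{thm:top}, with a character computation in place of the refined $10/8$-inequality of \cite{MPT}.

\subsection*{Notation and conventions}
Manifolds are smooth and oriented, cohomology has real coefficients, and $\Delta=d^*d$ on functions. We put $G=\langle j\rangle\cong\Z_4$. The element $j$ acts on $\wt\R$ by $-1$ and on $\C_+$ by $i$. The one-point compactification of a representation $V$ is $V^+$. The spectral flow $\SF$ is the net count of eigenvectors whose eigenvalue passes from $(-\infty,0]$ to $(0,\infty)$. For operators on real $G$-representations, we regard it as a virtual representation.

\section{Preliminaries on real Floer homotopy types}\label{sec:prelim}

\subsection{Real spin structures}
A \emph{real spin $3$-manifold} is a closed spin $3$-manifold $Y$ with an involution $\tau$, preserving the orientation and each component, and a lift $\wt\tau$ to the spin structure with $\wt\tau^2=-1$. Fix an invariant metric. Let $\mathbb S$ be the spinor bundle, $\rho$ the Clifford multiplication, and $D$ the Dirac operator. The involution $I$ acts on spinors antilinearly by $j\wt\tau$, and on imaginary forms by $-\tau^*$. It commutes with $G$, where $j$ acts on forms by $-1$. So $G$ acts on $I$-fixed forms as on $\wt\R$, and on $I$-fixed spinors as on $\C_+$.

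The double branched cover $\Sigma_2(K)$ has a unique spin structure, and its deck transformation has two such lifts $\pm\wt\tau$. Multiplying spinors by $i$ identifies the two resulting theories, with $j$ and $-j$ interchanged. As in \cite{MPT}, the choice is omitted from the notation. In Theorem~\ref{thm:main} either lift may be used for $P(K)$, and the lifts for $K$ and $P(U)$ are those that agree with it on the common pieces of the covers.

\subsection{The Conley index}
We use three standard properties of the equivariant Conley index in finite dimensions \cite{Co78,Fl87}. It is invariant under continuation, it takes products of flows to smash products, and the index of a hyperbolic linear flow is the compactified unstable subspace. The passage to infinite dimensions is Manolescu's \cite{Ma03}, and we repeat his argument in the form we need.

Let $\cH$ be the $L^2_k$ completion of one of the spaces of $I$-fixed fields below, for a fixed large integer $k$. Consider $G$-equivariant vector fields
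\[
F_s=\ell_s+c_s,\qquad \ell_s=\ell+sA,\qquad 0\le s\le1.
\]
Here $\ell$ is the restriction of a self-adjoint elliptic operator of first order, $A$ is $L^2$-symmetric and bounded on every Sobolev space, and $(s,x)\mapsto c_s(x)$ is a continuous polynomial map $\R\times\cH\to\cH$. A \emph{trajectory} is a bounded continuous solution $x\colon\R\to\cH$ of $\dot x+F_s(x)=0$. A bounded open $G$-invariant set $\cO\subset\cH$ is \emph{isolating} if every trajectory contained in $\overline\cO$ is contained in $\cO$.

Let $V_\lambda$ and $V_\lambda^-$ be the sums of the eigenspaces of $\ell_s$ with eigenvalues in $(-\lambda,\lambda]$ and $(-\lambda,0]$. Let $p_\lambda$ be the $L^2$ projection onto $V_\lambda$.

\begin{lem}\label{lem:conley}
Suppose $\cO$ is isolating for every $F_s$. For all large $\lambda$, uniformly in $s$, the set $\overline\cO\cap V_\lambda$ is an isolating neighborhood for the flow of $-(\ell_s+p_\lambda c_s)$. Let $I_\lambda$ be its Conley index. The stable $G$-homotopy type
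\[
h(F_s,\cO)=\Sigma^{-V_\lambda^-}I_\lambda
\]
is independent of $\lambda$, and depends on $\cO$ only through the trajectories it contains. Moreover,
\[
h(F_1,\cO)\simeq\Sigma^{\SF(\ell_s)}h(F_0,\cO).
\]
\end{lem}

\begin{proof}
The norms $\|(1+\ell_s^2)^{k/2}x\|_{L^2}$ are uniformly equivalent to the norm of $\cH$. Suppose a bounded solution of $\dot x+\ell_sx=y$ involves only eigenvalues of absolute value at least $\Lambda>0$. Variation of constants then gives
\begin{equation}\label{eq:tail}
\sup_t\|x(t)\|_{\cH}\le C\Lambda^{-1}\sup_t\|y(t)\|_{\cH}.
\end{equation}

Consider the fields $\ell_s+p\,c_s\,p$ on $V_{\lambda'}$, where $\lambda'\geq\lambda$ and $p$ is a convex combination of $p_\lambda$ and $p_{\lambda'}$. Let $x_n$ be trajectories of such fields in $\overline\cO$, with $\lambda_n\to\infty$ and $s_n\to s$. For each $\Lambda$, the vectors $p_\Lambda x_n(t)$ are bounded in $L^2_{k+1}$, while $(1-p_\Lambda)x_n(t)=O(\Lambda^{-1})$ in $\cH$ by \eqref{eq:tail}. So all the $x_n(t)$ lie in one compact subset of $\cH$. Since $\dot x_n$ is bounded in $L^2$, a subsequence converges locally uniformly in $\cH$ to a trajectory of $F_s$. The limit lies in $\cO$, so $x_n(0)\in\cO$ for large $n$ in the subsequence. Hence $\overline\cO\cap V_{\lambda'}$ is isolating for all these fields once $\lambda$ is large. In the same way, two isolating sets containing the same trajectories isolate the same invariant subset of $V_\lambda$ for large $\lambda$.

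Deforming $p$ from $p_{\lambda'}$ to $p_\lambda$ splits off the linear flow on $V_{\lambda'}\ominus V_\lambda$, which proves independence of $\lambda$. Near any given $s$, choose a large $\lambda$ such that $\pm\lambda$ are not eigenvalues. There the spaces $V_\lambda$ form a $G$-vector bundle, so $I_\lambda$ is constant by continuation, while $V_\lambda^-$ decreases by the spectral flow.
\end{proof}

If all trajectories of $F$ lie in one open ball about the origin, we write $h(F)$ for the index of that ball.

\subsection{The real Floer homotopy type}
Suppose each component of $Y$ is a rational homology sphere. Put $q(\phi)=\rho^{-1}(\phi\phi^*)_0$. For $I$-fixed $\phi$, write
\[
q(\phi)=\pi q(\phi)+d\zeta(\phi),
\]
where $\pi$ is the projection onto $\ker d^*$ and $\zeta(\phi)$ is anti-invariant under $\tau$. This determines $\zeta(\phi)$, since a locally constant anti-invariant function vanishes. On the Coulomb slice $(i\ker d^*\oplus\Gamma(\mathbb S))^I$, the Seiberg--Witten vector field is
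\[
F^{\mathrm C}(b,\phi)=\bigl(*db+\pi q(\phi),\ D\phi+\rho(b)\phi+\zeta(\phi)\phi\bigr).
\]
Its trajectories are uniformly bounded in every Sobolev norm \cite[Section 3]{Ma03}. By definition \cite{KMT24,KMT25},
\begin{equation}\label{eq:def}
SWF_R(Y)=\Sigma^{-\frac12n(Y)\C_+}h(F^{\mathrm C}),\qquad SWF_R(K)=SWF_R(\Sigma_2(K)),
\end{equation}
and this is independent of the invariant metric. The correction term is \cite[Section 6]{Ma03}
\begin{equation}\label{eq:n}
n(Y)=\tfrac12\bigl(\eta(D)-\dim_\C\ker D\bigr)-\tfrac18\eta_{\mathrm{sign}}.
\end{equation}
Up to a conventional sign, $\eta_{\mathrm{sign}}$ is the eta invariant of
\[
B(a,\xi)=(*da-d\xi,\,-d^*a)\qquad\text{on }i\Omega^1(Y)\oplus i\Omega^0(Y).
\]
Disjoint unions give smash products, and the round metric gives $SWF_R(U)=S^0$.

The field $F^{\mathrm C}$ is not local, so we replace it by one that is. For $I$-fixed $x=(\alpha,\phi)$ with $\alpha=(a,\xi)$, put
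\[
\ell x=(B\alpha,\,D\phi),\qquad c(x)=\bigl(q(\phi),\,0,\,\rho(a)\phi+\xi\phi\bigr).
\]
Regard a path $\alpha(t)$ as the $1$-form $a+\xi\,dt$ on $\R\times Y$. Then $\partial_t+B$ is identified with $d^+\oplus d^*$, and $\dot x+\ell x+c(x)=0$ is the four-dimensional Seiberg--Witten equation with the gauge condition $d^*\alpha=0$.

\begin{lem}\label{lem:gauge}
The trajectories of $\ell+c$ lie in one ball, and $h(\ell+c)\simeq h(F^{\mathrm C})$.
\end{lem}

\begin{proof}
Write $a=b+du$ with $d^*b=0$ and $u$ anti-invariant. Set
\[
c_s(x)=\Bigl(\pi q(\phi)+s\,d\zeta(\phi),\ 0,\ \rho(b+s\,du)\phi+\bigl(s\xi+(1-s^2)\zeta(\phi)\bigr)\phi\Bigr).
\]
Then $c_1=c$. The field $\ell+c_0$ is the product of $F^{\mathrm C}$ with the linear field $B$ on the anti-invariant pairs $(du,\xi)$. There $B$ is invertible, so this factor has $h=S^0$.

It remains to bound the trajectories of $\ell+c_s$ uniformly. The exact part of the equation for $a$ reads $\dot u=\xi-s\zeta(\phi)$. Hence $\psi=e^{su}\phi$ satisfies $q(\psi)=q(\phi)$ and
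\[
\dot\psi+D\psi+\rho(b)\psi+\zeta\psi
=e^{su}\Bigl(\dot\phi+D\phi+\rho(b+s\,du)\phi+\bigl(s\xi+(1-s^2)\zeta\bigr)\phi\Bigr)=0.
\]
So $(b,\psi)$ is a trajectory of $F^{\mathrm C}$, and is uniformly bounded. Next, $(\partial_t+B)(du,\xi)=-(s\,d\zeta(\psi),0)$, so \eqref{eq:tail} bounds $(du,\xi)$. This bounds $\phi=e^{-su}\psi$ as well, and Lemma~\ref{lem:conley} applies.
\end{proof}

Finally, for a constant $\beta\geq0$, every local solution of $\dot x+\ell x+\beta c(x)=0$ satisfies
\begin{equation}\label{eq:weitz}
\tfrac12\Delta|\phi|^2+|(\nabla+\beta\alpha)\phi|^2+\tfrac14\scal|\phi|^2+\tfrac12\beta^2|\phi|^4=0,
\end{equation}
where $\Delta$ and $\nabla$ are four-dimensional. For $\beta>0$ this is the usual Weitzenb\"ock identity \cite{KM07} for the monopole $\beta x$. For $\beta=0$ it is the Lichnerowicz formula.

\section{Excision by rotating necks}\label{sec:exc}

\subsection{The excision theorem and the satellite formula}

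\begin{thm}\label{thm:exc}
For $i\in\Z/3$, let $Y_i=X_i\cup_TQ_i$ be a real spin rational homology sphere, cut along a torus into two invariant pieces. Assume that
\begin{itemize}
\item[(i)] $\tau$ acts on $T$ as a translation of order two, and the three copies of $T$ are identified compatibly with the boundary orientations from $X_i$, the spin structures and the lifts;
\item[(ii)] the image of $H^1(X_i)\to H^1(T)$ does not depend on $i$.
\end{itemize}
Put $Z_i=X_i\cup_TQ_{i+1}$. Then there is a stable $G$-homotopy equivalence
\[
\bigwedge_iSWF_R(Y_i)\simeq\bigwedge_iSWF_R(Z_i).
\]
\end{thm}

By Mayer--Vietoris, $H^1(X_i)\oplus H^1(Q_i)\to H^1(T)$ is an isomorphism. So the $Z_i$ are rational homology spheres by (ii), and
\begin{equation}\label{eq:H1}
\tau^*\text{ is the identity on }H^1(T),\ H^1(X_i)\text{ and }H^1(Q_i).
\end{equation}
Give $T$ a flat metric. Up to sign, $\wt\tau$ is parallel transport along a straight segment from $p$ to $\tau p$. Since $\wt\tau^2=-1$,
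\begin{equation}\label{eq:hol}
\mathbb S|_T\text{ has holonomy $-1$ around the closed geodesic extending this segment.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O$ be the core of $S^1\times D^2$, so that $O(K)=K$. Take
\[
Y_1=\Sigma_2(P(K)),\qquad Y_2=Y_3=\Sigma_2(O(U)).
\]
Let $X_i$ be the preimage of the exterior of the companion, and $Q_i$ the preimage of the solid torus. The meridian of the companion has odd linking number with the satellite, and the longitude has linking number zero. So in each case $\partial X_i$ is the same connected double cover $T$ of $S^1\times\partial D^2$, and $\tau$ translates halfway along the preimage of the meridian.

A lift of the longitude bounds a lifted Seifert surface in $X_i$. The image of $H^1(X_i)$ in $H^1(T)$ is a line by duality, so it is the annihilator of this curve. This gives (ii). The same surface shows that the spin structure along this curve is the bounding one. Together with \eqref{eq:hol}, this determines the spin structure on $T$. The three lifts then agree on $T$ up to sign, and we choose the signs on $Y_2$ and $Y_3$ so that (i) holds.

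Now $Z_1=\Sigma_2(K)$, $Z_2=\Sigma_2(U)$ and $Z_3=\Sigma_2(P(U))$. Since $SWF_R(U)=S^0$, Theorem~\ref{thm:exc} gives the formula.
\end{proof}

\begin{rem}
The excision theorem in \cite[Theorem 5.1]{MPT} has no hypothesis like (ii), but some such condition is needed for the gradings to match. Let $\tau$ translate $\R^2/\Z^2$ by $(\frac12,0)$. Let $X_1$, $X_2=X_3$, $Q_1$ and $Q_2=Q_3$ be solid tori with meridians $(2,1)$, $(0,1)$, $(1,0)$ and $(1,2)$. Then $Z_1=\pm L(3,1)$, for which $n\notin\Z$, while the other five manifolds are $3$-spheres. This does not affect satellites, where (ii) always holds.
\end{rem}

\subsection{The deformation}
Put $M=\bigsqcup Y_i$ and $M'=\bigsqcup Z_i$. Fix invariant metrics on the six pieces that are products with the flat torus near the boundary. Join the pieces by necks $[-3L,3L]\times T$, where $L\geq1$. The neck coordinate $r$ increases from $X_i$ towards $Q_i$ in $M$, and towards $Q_{i+1}$ in $M'$. On the necks, a field on either manifold is a triple $(x_1,x_2,x_3)$ of fields on $[-3L,3L]\times T$.

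The cyclic permutation $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$ lies in $SO(3)$, so it equals $e^J$ for a real skew-symmetric matrix $J$. Let $\theta$ and $\chi$ be fixed smooth functions of $r/L$, with values in $[0,1]$, such that
\[
\theta=\begin{cases}0,&r\le-L,\\1,&r\geq L,\end{cases}
\qquad\qquad
\chi=\begin{cases}1,&|r|\le L,\\0,&|r|\geq2L.\end{cases}
\]
Extend $\chi$ by zero. Define a map $\Theta$ from fields on $M$ to fields on $M'$ to be $e^{\theta J}$ on the necks and the identity on the six pieces. It is an $L^2$ isometry and an isomorphism of all Sobolev spaces, and it commutes with $I$ and $G$.

Primes will denote objects on $M'$. If $\gamma$ is the coefficient of $\partial_r$ in $\ell$, then
\[
\Theta^{-1}\ell'\Theta=\ell+A,\qquad A=\frac{d\theta}{dr}\,\gamma J.
\]
The operator $A$ is symmetric, is supported in $\{|r|\le L\}$, and has pointwise norm $O(1/L)$. For $s,v\in[0,1]$, put
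\[
F_{s,v}=\ell+sA+(1-v\chi)c,
\]
and define $F'_{s,v}$ on $M'$ by the same formula. Wherever $\chi\neq1$, the map $\Theta$ only relabels the components. Therefore
\begin{equation}\label{eq:conj}
\Theta\circ F_{1,1}=F'_{0,1}\circ\Theta.
\end{equation}
We will pass from $F_{0,0}=\ell+c$ to $F_{1,1}$, and then from $F'_{0,1}$ to $F'_{0,0}=\ell'+c'$.

\subsection{Uniform bounds}
Let $N$ be either $\R\times T$ or one of the six pieces with a cylindrical end attached. Then $\R\times N$ has quadratic volume growth. If $\varrho$ is the distance from a base point, the cutoffs
\[
f_n=\min\bigl(1,\max(0,\,2-\log\varrho/\log n)\bigr)
\]
therefore have compact support, tend to $1$, and satisfy $\|df_n\|_{L^2}\to0$. We recall the classical consequence:
\begin{equation}\label{eq:liouville}
\text{a bounded function $w$ on $\R\times N$ with $\Delta w\le0$ is constant.}
\end{equation}
Indeed, we may assume $w\geq0$. Integrating $f_n^2w\Delta w\le0$ by parts gives $\|f_ndw\|_{L^2}\le2\|w\|_\infty\|df_n\|_{L^2}\to0$.

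\begin{lem}\label{lem:linear}
There is a constant $C_0$ such that, for all large $L$, every bounded smooth anti-invariant $1$-form $\alpha$ on $\R\times M$ satisfies
\[
\|\alpha\|_\infty\le C_0\|(\partial_t+B)\alpha\|_\infty.
\]
\end{lem}

\begin{proof}
We may work with real-valued forms. If the lemma fails, there are $L_n\to\infty$ and $\alpha_n$ with $\|\alpha_n\|_\infty=1$ and $\|(\partial_t+B)\alpha_n\|_\infty\to0$. Center at points where $|\alpha_n|\geq\frac12$. By interior $L^p$ estimates with $p>4$, a subsequence converges locally uniformly to a nonzero bounded anti-invariant form $\alpha$ on some $\R\times N$, with $d^+\alpha=0$ and $d^*\alpha=0$.

Since $d\alpha$ is anti-self-dual, Stokes' theorem gives
\[
\|f_nd\alpha\|_{L^2}^2=\Bigl|\int2f_n\,df_n\wedge\alpha\wedge d\alpha\Bigr|\le2\|df_n\|_{L^2}\|f_nd\alpha\|_{L^2}.
\]
Hence $d\alpha=0$. By \eqref{eq:H1} we have $\alpha=dw$, and we may take $w$ anti-invariant. Then $2|w(p)|=|w(p)-w(\tau p)|\le\operatorname{dist}(p,\tau p)$, which is bounded. Since $\Delta w=d^*\alpha=0$, \eqref{eq:liouville} gives $\alpha=0$, a contradiction.
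\end{proof}

For a trajectory $x=(\alpha,\phi)$, put $\|x\|_\infty=\max(\|\alpha\|_\infty,\|\phi\|_\infty)$, with suprema over $\R\times M$. The equation $\dot x+F_{s,v}(x)=0$ is a semilinear elliptic system, once the three necks are read together. By interior regularity, a bound on $\|x\|_\infty$ thus bounds every derivative of $x$ pointwise, uniformly in $L$, $s$ and $v$. This justifies the limits taken below.

\begin{prop}\label{prop:bound}
For every sufficiently large $R$, the following hold for all sufficiently large $L$.
\begin{itemize}
\item[(a)] A trajectory of any $F_{s,v}$ with $\|x\|_\infty\le2R$ satisfies $\|x\|_\infty\le R$.
\item[(b)] Every trajectory of $F_{0,0}$ satisfies $\|x\|_\infty\le R$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the spinor on the necks.} Fix any $R$. We claim that, for large $L$, a trajectory with $\|x\|_\infty\le2R$ has $|\phi|\le1$ on $\{|r|\le2L\}$. Otherwise take counterexamples with $L\to\infty$, centered at points of this region where $|\phi|>1$. Both $A$ and $d\chi$ are $O(1/L)$. So a subsequence converges to a bounded solution of
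\[
\dot x+\ell x+\beta c(x)=0
\]
on the flat manifold $\R^2\times T$, with $\beta\in[0,1]$ constant and $\phi\neq0$. By \eqref{eq:weitz} and \eqref{eq:liouville}, $|\phi|$ is constant. Then \eqref{eq:weitz} forces $\beta=0$ and $\nabla\phi=0$, which contradicts \eqref{eq:hol}.

\emph{Step 2: the spinor everywhere.} Choose $S\geq1$, independent of $L$, with $\scal\geq-2S^2$. We claim that $\|\phi\|_\infty\le S$ in both (a) and (b). Suppose not. After passing to a limit of time translates, $|\phi|$ attains its supremum. Near the maximum point the equation is $\dot x+\ell x+c(x)=0$: this is clear in case (b), and follows from Step 1 in case (a). At that point $\Delta|\phi|^2\geq0$, so \eqref{eq:weitz} gives $|\phi|^2\le-\frac12\scal\le S^2$, a contradiction.

\emph{Step 3: the form.} Lemma~\ref{lem:linear} and the equation for $\alpha$ give
\[
\|\alpha\|_\infty\le C_0\bigl(\|A\alpha\|_\infty+\|q(\phi)\|_\infty\bigr)\le C_1\bigl(L^{-1}\|\alpha\|_\infty+S^2\bigr),
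\]
with $C_1$ independent of $L$ and $R$. So $\|\alpha\|_\infty\le2C_1S^2$ once $L\geq2C_1$. Any $R\geq\max(S,2C_1S^2)$ therefore works.
\end{proof}

\subsection{The correction term}
Write $\ell+sA=B_s\oplus D_s$. In this subsection these operators act on all forms and spinors, not only the $I$-fixed ones.

\begin{lem}\label{lem:eta}
The dimension of $\ker B_s$ is constant, and $n(M')-n(M)=\SF_\C(D_s)$.
\end{lem}

\begin{proof}
The operator $B_s$ is obtained from $B$ by replacing $d$ with $d_s=d+s\,d\theta\wedge J$. Since $d_s^2=0$ and $J$ is skew, Hodge theory gives $\ker B_s\cong H^0(d_s)\oplus H^1(d_s)$. On the union of the necks with the $X_i$, the map $e^{s\theta J}$ conjugates $d_s$ to $d$. On their union with the $Q_i$, the map $e^{s(\theta-1)J}$ does the same. So the dimensions of the groups $H^*(d_s)$ are determined by the ranks, in each degree, of the Mayer--Vietoris map
\[
\bigoplus_iH^*(X_i)\oplus\bigoplus_iH^*(Q_i)\longrightarrow H^*(T)\otimes\R^3,\qquad(y,z)\longmapsto e^{-sJ}y|_T-z|_T.
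\]
By (ii), the classes $y|_T$ fill out a subspace of the form $\Lambda\otimes\R^3$, which $e^{-sJ}$ preserves. Hence the ranks do not depend on $s$. This proves the first claim.

For the second, we use the heat kernel formula for spectral flow, as in \cite{Ge93}; compare also the gluing formula of \cite{Bu95}. Let $\cD_s$ be $B_s$ or $D_s$, and put
\[
e_\varepsilon(s)=\sum_{\mu\in\operatorname{spec}\cD_s}\bigl(\operatorname{sgn}\mu-\operatorname{erf}(\varepsilon\mu)\bigr),\qquad\text{where }\operatorname{sgn}0=-1.
\]
The operators $\cD_0$ and $\Theta\cD_1\Theta^{-1}$ are compatible Dirac operators on $M$ and $M'$. For such operators, $\eta(\cD)=\pi^{-1/2}\int_0^\infty t^{-1/2}\Tr(\cD e^{-t\cD^2})\,dt$, and the integral converges \cite{BF86}. Equivalently, $e_\varepsilon(s)\to\eta(\cD_s)-\dim\ker\cD_s$ as $\varepsilon\to0$, for $s=0,1$. Differentiating the eigenvalues in $s$ gives
\begin{equation}\label{eq:var}
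e_\varepsilon(1)-e_\varepsilon(0)=2\SF(\cD_s)-\frac{2\varepsilon}{\sqrt\pi}\int_0^1\Tr\bigl(e^{-\varepsilon^2\cD_s^2}A\bigr)\,ds.
\end{equation}

We show that the trace tends to zero uniformly in $s$. Cutting off the Fourier transform, write $e^{-\varepsilon^2\mu^2}=g_\varepsilon(\mu)+k_\varepsilon(\mu)$, where $\widehat g_\varepsilon$ is smooth and supported in $[-1,1]$, and $k_\varepsilon\to0$ in the Schwartz space. By Weyl's law, $\Tr(k_\varepsilon(\cD_s)A)\to0$ uniformly. Let $\Theta_s$ be the unitary operator on $L^2(M)$ given by $e^{s\theta J}$ on the necks and by the identity elsewhere. It commutes with $A$, and conjugates $\cD_s$ to $\cD_0$ inside the necks. A wave starting in the support of $A$ stays inside the necks for times in $[-1,1]$. Hence
\[
g_\varepsilon(\cD_s)A=\Theta_s^{-1}\,g_\varepsilon(\cD_0)A\,\Theta_s.
\]
This has trace zero, because $g_\varepsilon(\cD_0)$ preserves the three components of $M$ and $J$ has zero diagonal.

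Thus \eqref{eq:var} shows that $\eta-\dim\ker$ changes by twice the spectral flow. For $B_s$ the kernel has constant dimension, so $\eta_{\mathrm{sign}}$ does not change. The second claim now follows from \eqref{eq:n}.
\end{proof}

\subsection{Proof of the excision theorem}
Choose $R$, and then $L$, so that Proposition~\ref{prop:bound} holds on both $M$ and $M'$. Choose $R_1$ larger than a common $L^2_k$ bound for all trajectories of the fields $F_{s,v}$ and $F'_{s,v}$ with $\|x\|_\infty\le2R$. By part (a), the set
\[
\cO=\{x\in\cH:\ \|x\|_{C^0}<2R,\ \|x\|_{L^2_k}<R_1\}
\]
is isolating for every $F_{s,v}$, and it contains exactly the trajectories with $\|x\|_\infty\le R$. The same is true of the corresponding set $\cO'$ for $M'$.

The maps $\Theta^{\pm1}$ increase sup norms by a factor of at most $\sqrt3<2$. So by \eqref{eq:conj} and part (a), the isolating sets $\Theta\cO$ and $\cO'$ contain the same trajectories of $F'_{0,1}$. Apply Lemma~\ref{lem:conley} to the paths $F'_{0,s}$ and $F_{s,s}$, and use part (b) at $s=0$. We obtain
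\[
h(\ell'+c')\simeq h(F'_{0,1},\cO')\simeq h(F_{1,1},\cO)\simeq\Sigma^{\SF(\ell+sA)}h(\ell+c),
\]
where the spectral flow is taken on $I$-fixed fields.

By Lemma~\ref{lem:eta}, the forms contribute nothing to this spectral flow. An eigenspace of $D_s$ of complex dimension $2m$ has $I$-fixed part $\C_+^m$. Hence
\[
\SF(\ell+sA)=\tfrac12\SF_\C(D_s)\,\C_+=\tfrac12\bigl(n(M')-n(M)\bigr)\C_+.
\]
Lemma~\ref{lem:gauge} and \eqref{eq:def} now give $SWF_R(M')\simeq SWF_R(M)$. This proves Theorem~\ref{thm:exc}, and with it Theorem~\ref{thm:main}. \qed

\section{Proof of the application}\label{sec:app}

We use the following results, all of which predate \cite{MPT}. Stable maps involve suspensions by $\wt\R$ and $\C_+$ only. Call such a map \emph{unital} if it is a homotopy equivalence on the $G$-fixed sets, which are copies of $S^0$. The local maps of \cite{KMT24} are unital.

\begin{enumerate}
\item The local equivalence class of $SWF_R(K)$ defines a homomorphism on $\mathcal C$, with smash product as the group law of the target \cite{KMT24}.

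\item Let $S$ be a smooth annulus from $K$ to $K'$ in twice-punctured $p\,\mathbb{CP}^2$, where $p\geq0$, and suppose $[S]$ is twice a characteristic class. Its double branched cover induces a unital map \cite{KMT25}
\[
\Sigma^{-\frac a{16}\C_+}SWF_R(K)\longrightarrow\Sigma^{b\wt\R}SWF_R(K'),
\]
where $a=2p-\frac12[S]^2+\sigma(K')-\sigma(K)$ and $b=p-\frac14[S]^2+\frac12(\sigma(K')-\sigma(K))$.

\item For a two-bridge knot, $SWF_R(K)\simeq\Sigma^{-\frac1{16}\sigma(K)\C_+}S^0$ \cite{KMT25}.

\item There is an annulus of class $(2,6)$ from $E_{2,1}$ to $T_{2,-19}$ in twice-punctured $2\mathbb{CP}^2$; see \cite{ACMPS} and \cite[Proposition 2.1]{KPT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $K=n\bigl(P(mE_{2,1})\mathbin\#-P(U)\bigr)$ and $e=mn$. Litherland's formula \cite{Li79} gives $\sigma(E_{2,1})=\sigma(K)=0$. Since $\sigma(T_{2,-19})=18$, the annulus in (4) has $a=2$ and $b=1$. For either choice of lift, (2) and (3) therefore give a unital map
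\begin{equation}\label{eq:E}
\Sigma^{\C_+}SWF_R(E_{2,1})\longrightarrow\wt\R^+.
\end{equation}

Suppose $K$ bounds a normally immersed disk with $p$ double points, all negative. Blowing them up gives an annulus of class $(2,\dots,2)$ from $U$ to $K$ in twice-punctured $p\,\mathbb{CP}^2$. It has $a=b=0$, so it induces a unital map $S^0\to SWF_R(K)$. By Theorem~\ref{thm:main} and (1), $SWF_R(K)$ is locally equivalent to $SWF_R(E_{2,1})^{\wedge e}$. Composing with the $e$th smash power of \eqref{eq:E}, we obtain a pointed $G$-map
\[
f\colon(V\oplus\C_+^e)^+\longrightarrow(V\oplus\wt\R^e)^+,\qquad V^G=0,\quad f(0)=0.
\]

We rule this out by tom Dieck's character argument, as used by Bryan \cite{Br98}. Let $W_0$ and $W_1$ be the complexifications of the two real representations. The map $f\wedge f\colon W_0^+\to W_1^+$ pulls the $K_G$-theoretic Bott class back to $\kappa$ times the Bott class, for some virtual character $\kappa$ of $G$. Restriction to the origin gives
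\[
\kappa(\pm j)=\frac{2^e}{(1-i)^e(1+i)^e}=1.
\]
For $g=\pm1$, the $g$-fixed spheres of $W_0^+$ and $W_1^+$ have different dimensions. The map between them is then zero on reduced $K$-theory, so restriction to them gives $\kappa(g)=0$. The multiplicity of the trivial character in $\kappa$ is thus $\frac14(0+0+1+1)=\frac12$, which is impossible.

This proves the first assertion. If $P(U)$ is slice, then $nP(mE_{2,1})$ is concordant to $K$, which gives the second. The last assertion follows from the first for $m>0$, and by taking mirror images for $m<0$.
\end{proof}

\end{document}
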